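\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde O}

\title{Sublinear Explicit Fully Dynamic Planar Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic data structure that keeps the graph of the Voronoi diagram of up to $N$ points in the plane in adjacency lists, and supports both insertions and deletions in $\Ot(N^{12/13})$ worst-case time. A sublinear bound had been considered impossible, because the diagrams before and after each update can differ by $\Theta(N)$ links and cuts. We avoid this obstacle by keeping prebuilt parts of possible future diagrams in memory, disconnected from the current one. We prove that such extra storage is necessary: update time $N^{1-\Omega(1)}$ is achievable if and only if $N^{1+\Omega(1)}$ space is allowed. We also prove that, with any amount of space, updates require $\Omega(N^{2/3})$ amortized time. The upper bound extends, with exponent $16/17$, to lower envelopes of planes in three dimensions.
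\end{abstract}

\section{Introduction}

The Voronoi diagram of $N$ sites in the plane can be built in $O(N\log N)$ time. Keeping it up to date while sites come and go has proved much harder. In 1983 Gowda et al.~\cite{GKLN} showed how to insert or delete a site in $O(N)$ worst-case time, and to our knowledge this is still the best bound for arbitrary sequences of insertions and deletions. Logarithmic expected time is possible when the updates are random~\cite{DMT}.

\paragraph{Dynamic Voronoi Diagrams.} For arbitrary sequences, progress has been confined to insertions. Following Aronov et al.~\cite{Aronov}, Allen et al.~\cite{ABIL} stored the diagram as a graph and counted the \emph{links} and \emph{cuts} (edge insertions and removals) needed to update it. They proved that $O(\sqrt N)$ per insertion suffice in the amortized sense, and found them efficiently for sites in convex position. Arseneva et al.~\cite{AIKLZ} then obtained $\Ot(N^{3/4})$ amortized insertion time for arbitrary sites, where $\Ot$ hides factors polylogarithmic in $N$. They pointed out that deletions raise the amortized number of links and cuts to $\Theta(N)$, and on this ground called a sublinear fully dynamic bound ``hopeless''.

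Fully dynamic structures that do not store the diagram are known. They answer nearest neighbor queries with polylogarithmic query and update time~\cite{Chan10,Chan20}, and maintain statistics such as the largest empty circle in sublinear time~\cite{Chan20}. In these structures each step along the diagram costs a search. We are concerned with \emph{explicit} maintenance, where a step consists of following one pointer.

\paragraph{Our Results.} We show that the fully dynamic explicit problem does have a sublinear solution. For every $1\le\rho\le N^{1/13}$ we obtain a deterministic structure with
\[
\Ot(N/\rho)\ \text{worst-case update time}\qquad\text{and}\qquad \Ot(N\rho^8)\ \text{space}
\]
(Theorem~\ref{thm:main}). The fastest choice gives $\Ot(N^{12/13})$ time. After each update the adjacency lists of the current diagram are in memory, and each vertex gives its three sites in constant time. Even for insertions alone, no sublinear worst-case bound was known.

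This does not contradict the $\Theta(N)$ bound above, which measures the cost of turning one diagram into the next when nothing else is stored. Our memory also holds parts that are not attached to the diagram. A large part can be exchanged for another with few links and cuts, and we will see that few parts suffice for all possible futures. The time to build them is included in our bounds.

We complement this with unconditional lower bounds (Theorem~\ref{thm:lower}). A structure that stores $M\ge N$ vertex records must change
\[
\Omega\!\left(\frac{N}{\sqrt{M/N}+\log N}\right)
\]
pointers per update. So the pessimism of~\cite{AIKLZ} is justified, up to a logarithm, in linear space, and a polynomial saving in time requires polynomially more space. Whatever the space, $\Omega(N^{2/3})$ changes per update are needed. Thus deletions make the problem polynomially harder than the $O(\sqrt N)$ amortized changes needed for insertions. The same $\Omega(N^{2/3})$ bound holds for the worst-case cost of insertions alone. The exact exponent remains open.

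\subsection{Brief description of our approach}

Time is divided into epochs. During an epoch most sites belong to a fixed \emph{base} $B$, and the others form a small set $F$ of \emph{fast} sites. At every update we assemble the diagram of $B\cup F$ anew.

\paragraph{Blocks and templates.} We divide the diagram of $B$ into blocks of about $m=\rho^2$ vertices, with $O(N/\rho)$ edges between blocks. A new site can meet a block in only $O(m^2)$ combinatorially different ways. For each block and each \emph{pair} of such ways we prebuild the resulting piece of the diagram, which we call a \emph{template}.

Pairs do not suffice for a whole block, since many fast cells may cross it. However, those cells break the block into connected \emph{fragments}, and by planarity only $O(|F|)$ fragments touch more than two fast cells. Essentially all other fragments are connected components of templates. We identify the right components by examining only the places where fragments are attached to each other, and then link the components together. The few exceptional blocks are built directly.

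\paragraph{Deletions.} A deleted base site stays in $B$ until the epoch ends, and its cell is repaired after the assembly. The base is chosen so that these repairs are small.

\paragraph{Note on previous work.} The choice of the base is an adaptation of Chan's pruning of a hierarchy of shallow cuttings~\cite{Chan10,Chan20}. The blocks are Frederickson's divisions~\cite{Fred}, which Iacono and Nekrich~\cite{IN} applied to Voronoi diagrams for incremental nearest neighbor search. Tabulating all outcomes of small subproblems and rebuilding in the background~\cite{Overmars} are classical techniques.

\paragraph{Organization.} Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:ds} describes the data structure and Section~\ref{sec:update} outlines an update. Section~\ref{sec:recog} shows how fragments are recognized, and Section~\ref{sec:impl} how the graph is put together. The upper bound is proved in Section~\ref{sec:time} and the lower bounds in Section~\ref{sec:lower}.

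\section{Preliminaries and definitions}\label{sec:prelim}

We work in the real RAM. All sites lie inside a fixed triangle whose corners, the \emph{frame}, are permanent sites. This is no restriction if the corners are placed symbolically far away; the vertices of the frame cells then represent the points at infinity of the usual diagram. Among all sites that ever occur, no three are collinear and no four are cocircular.

For a set $A$ of sites, $V(A)$ is the graph of the Voronoi diagram of $A$ together with the frame. Its three unbounded edges are joined at a vertex $\infty$. This is a connected cubic plane graph. Each vertex has three sites and each edge has two, and two cells share at most one edge. A point \emph{conflicts} with a vertex if it lies strictly inside the circle through the three sites of that vertex. Nothing conflicts with $\infty$.

\begin{definition}\label{def:explicit}
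A data structure \emph{explicitly maintains} the diagram of a changing set $S$ if it stores \emph{records}, each with three pointers to records, and after every update it returns a record such that the records reachable from it form the adjacency lists of $V(S)$.
\end{definition}

In our structure the pointers are moreover in counterclockwise order, and each reachable record gives its sites in $O(1)$ time. The lower bounds require neither property.

Lift each site $s$ to the plane $h_s(q)=|s|^2-2\langle s,q\rangle$. Let $P(A)$ be the polyhedron of points on or below the planes of $A$ and of the frame. Its edges project to the edges of $V(A)$. We use three known results.

\begin{fact}[\cite{DK}]\label{f:dk}
A set $A$ of $n$ sites can be preprocessed in $O(n\log n)$ time so that, in $O(\log n)$ time, one can find the vertex of $P(A)$ extreme in a given direction, or intersect $P(A)$ with a line and report the planes that bound the resulting segment.
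\end{fact}

Suppose $B$ and $F$ are preprocessed in this way. A vertical line then gives the site of $B\cup F$ nearest to a point. The line $h_s\cap h_{s'}$ gives the edge of $V(B\cup F)$ between two sites $s,s'$, with its endpoints, or shows that there is none. We call this an \emph{edge query}. A line in $h_s$ through a point of the cell of $s$, followed by an edge query, gives a vertex of that cell.

\begin{fact}[\cite{Fred}]\label{f:div}
The vertices of a cubic planar graph of size $n$ can be partitioned in $O(n\log n)$ time into $O(1+n/m)$ \emph{blocks} of $O(m)$ vertices each, so that $O(\sqrt m)$ edges leave each block.
\end{fact}

\begin{fact}[Shallow cuttings~\cite{Mat,CT}]\label{f:cut}
Let $H$ be a set of at most $n$ planes and let $1\le k\le 2n$. In $O(n\log n)$ deterministic time one can compute $O(n/k)$ regions, each closed under moving vertically downward, that cover all points with at most $k$ planes of $H$ strictly below them. Each region is crossed by $O(k)$ planes, and their list is computed as well.
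\end{fact}

\subsection{Adding sites to a fixed diagram}

Let $B$ be a set of \emph{base} sites containing the frame, and let $F$ be a disjoint set of \emph{fast} sites. The vertices, edges and cells of $V(B)$ are called base vertices, base edges and base cells.

A base vertex is \emph{covered} if it conflicts with a fast site. By convexity, the part of a base edge that remains in $V(B\cup F)$ is connected. The edge is \emph{covered} if nothing of it remains. In particular, an edge is covered if both its endpoints conflict with the same fast site.

The vertices of $V(B\cup F)$ are of three kinds.
\begin{itemize}
\item A vertex with no fast site is an uncovered base vertex $v$. Its \emph{name} is $v$.
\item A vertex with one fast site is a \emph{rim vertex}. It is an end of the remaining part of a base edge $e$, and its fast site conflicts with the endpoint $v$ of $e$ on that side. Its name is $(v,e)$. Conversely, every covered endpoint $v$ of an uncovered edge $e$ gives a rim vertex.
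\item A vertex with two or three fast sites is a \emph{junction}. Every junction is an endpoint of an edge contained in an edge of $V(F)$. Hence there are $O(|F|)$ junctions, and as many edge queries find them all.
\end{itemize}

\begin{definition}
A \emph{shortcut} is an edge of $V(B\cup F)$ between a base site $b$ and a fast site $f$ whose endpoints are both rim vertices, say $(v,e)$ and $(v',e')$. It is a chord of the base cell of $b$. Its \emph{path} is the path from $v$ to $v'$ in $V(B)$, possibly a single vertex, that this chord cuts off from the boundary of the cell.
\end{definition}

The path lies on the side of the chord nearer to $f$. So all its vertices conflict with $f$, and all its edges are covered. Different shortcuts of the same base cell have edge-disjoint paths.

\subsection{Choosing the base}

The next lemma follows Chan's construction~\cite{Chan10,Chan20}, with a free threshold $d$.

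\begin{lemma}\label{lem:base}
Given a set $S_0$ of $n$ sites and $d\ge1$, we can choose in $O(n\log^2 n)$ time a base $B\subseteq S_0$ with $|S_0\setminus B|=O((n/d)\log n)$ and the following property. For any set $X\subseteq S_0$ of deleted sites, we can compute in $O(1+d|X|\log n)$ time a set $E\subseteq B$ such that the cell in $V(S_0\setminus X)$ of every site of $B\setminus(X\cup E)$ is contained in its cell in $V(B)$.
\end{lemma}

\begin{proof}
We put the frame in $B$ and in $E$ and ignore it otherwise, since adding it to both diagrams preserves containment. Let $\ell=\lceil\log_2 n\rceil$ and $k_i=2^{\ell-i}$, and let $H_0$ be the planes of the remaining sites. For $i=0,\dots,\ell$, let $\Gamma_i$ be a shallow cutting of $H_i$ with parameter $k_i$. Let $H_{i+1}$ consist of the planes of $H_i$ that occur in at most $d$ lists of $\Gamma_i$, and remove the other planes from these lists. The lists have total size $O(n)$, so $O(n/d)$ planes are lost in each round. The sites of $H_{\ell+1}$ form $B$.

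Call a region of $\Gamma_i$ \emph{spoiled} if its list contains at least $k_i/2$ deleted planes. Let $E$ consist of the base sites in the lists of spoiled regions. At most $2d|X|/k_i$ regions of $\Gamma_i$ are spoiled, and their lists have total size $O(d|X|)$. This gives the running time.

Let $a\in B\setminus(X\cup E)$, and let $q$ be a generic point of its cell in $V(S_0\setminus X)$. Let $y$ be the point over $q$ that is slightly above $h_a$. Every plane below $y$, other than $h_a$, is deleted. The cutting $\Gamma_0$ covers $y$. Take the largest $i$ such that some region $\Delta\in\Gamma_i$ contains $y$. All planes of $H_{i+1}$ below $y$ are in the list of $\Delta$. This includes $h_a$, so $\Delta$ is not spoiled.

If $i<\ell$, then $\Gamma_{i+1}$ does not cover $y$, so more than $k_{i+1}=k_i/2$ planes of $H_{i+1}$ are below $y$. At least $k_i/2$ of them are deleted, a contradiction. Hence $i=\ell$, and the list of $\Delta$ has no deleted plane. So $h_a$ is the only plane of $H_{\ell+1}$ below $y$, and $q$ lies in the cell of $a$ in $V(B)$.
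\end{proof}

\section{Description of Data Structure}\label{sec:ds}

Let $N$ be an upper bound on the number of sites, and set
\[
m=\lceil\rho^2\rceil,\qquad d=\lceil\rho^3\rceil,\qquad D=\lceil N/\rho^4\rceil .
\]
An \emph{epoch} consists of $D$ consecutive updates. The structure used during an epoch is built for a \emph{snapshot} $S_0$, the set of sites at the start of the previous epoch. We choose $B\subseteq S_0$ by Lemma~\ref{lem:base} and divide $V(B)$ into blocks by Fact~\ref{f:div}. The $O(N/\rho)$ base edges that join different blocks are \emph{border edges}.

\begin{definition}
The \emph{trace} of a point on a block $\pi$ is the set of base vertices that conflict with the point and are in $\pi$ or adjacent to $\pi$. The empty set also counts as a trace.
\end{definition}

Traces are constant on the faces of an arrangement of $O(m)$ circles, so each block has $O(m^2)$ of them.

\begin{definition}\label{def:template}
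Let $\alpha,\beta$ be traces on $\pi$. A vertex of $\pi$ is \emph{masked} if it is in $\alpha\cup\beta$. An edge with an endpoint in $\pi$ is \emph{masked} if both its endpoints are in $\alpha$ or both are in $\beta$. The \emph{template} $T(\pi,\alpha,\beta)$ is the following graph.

It has a node $v$ for each unmasked vertex $v\in\pi$, and a \emph{rim node} $(v,e)$ for each masked $v\in\pi$ and each unmasked edge $e$ at $v$. Thus there is a node at every end of an unmasked edge that lies in $\pi$. Each node has three \emph{sides}. The sides of $v$ are its three edges. The sides of $(v,e)$ are $e$ and the two base cells that border $e$. Sides are linked as follows.
\begin{enumerate}
\item If an unmasked edge has both endpoints in $\pi$, link the nodes at its two ends.
\item For side $b$ of $(v,e)$, walk from $v$ along the boundary of the base cell $b$, away from $e$, until an unmasked edge $e'$ is met at a vertex $v'$. If this happens without leaving $\pi$, link to side $b$ of $(v',e')$.
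\end{enumerate}
A side that remains unlinked is a \emph{port}. A \emph{run} is a connected component of the rim nodes under links of the second kind.
\end{definition}

For an epoch we store the following.
\begin{itemize}
\item The lists of Lemma~\ref{lem:base}, the graph $V(B)$ with its blocks, the structure of Fact~\ref{f:dk} for $B$, and a dictionary from pairs of sites to base edges.
\item For each block, a point location structure that returns the trace of a point in $O(\log m)$ time. The elementary slab method, with $\Ot(m^3)$ preprocessing, is enough.
\item For each block and each pair of traces, the template, as linked records. It comes with a table from names to records, the component of each node, the ports of each component, and the run of each rim node with its two ends.
\item In each record, its base sites. A rim node has only two of these. In place of the third, it points to a \emph{slot} shared by its run, into which a fast site can be written.
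\end{itemize}
There are $O(m^4)$ templates of size $O(m)$ per block. So the whole structure takes $\Ot(Nm^4)=\Ot(N\rho^8)$ space and construction time.

\section{Insertion or deletion of a site}\label{sec:update}

Insertions and deletions are treated alike. Let $S$ be the set of sites after the update, and put
\[
F=S\setminus B,\qquad X=S_0\setminus S,\qquad R=E\cup F\cup(B\cap X),
\]
where $E$ is given by Lemma~\ref{lem:base}. Then $S=(B\cup F)\setminus X$. At most $2D$ updates have occurred since the snapshot, so
\begin{equation}\label{eq:sizes}
|X|\le 2D,\qquad |F|=\Ot(N/\rho^3),\qquad |R|=\Ot(N/\rho).
\end{equation}
Figure~\ref{fig:update} lists the steps of an update.

\begin{figure}[h]
\hrule\smallskip
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Undo the pointer changes of the previous update.
\item Compute $F$, $X$, $E$ and $R$, and preprocess $F$ by Fact~\ref{f:dk}.
\item Find the ports of the fragments of $V(B\cup F)$ (Section~\ref{sec:ports}).
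\item Select template components for the fragments (Section~\ref{sec:select}).
\item Link the parts to form $V(B\cup F)$ (Section~\ref{sec:link}).
\item Remove the cells of the deleted base sites (Section~\ref{sec:remove}).
\item Do a $1/D$ share of the work of building the structure for the next epoch.
\end{enumerate}
\smallskip\hrule
\caption{One update.}\label{fig:update}
\end{figure}

\section{Recognizing fragments}\label{sec:recog}

A vertex of $V(B\cup F)$ named $v$ or $(v,e)$ \emph{belongs} to the block containing $v$. Junctions belong to no block. We declare the following vertices of $V(B\cup F)$ \emph{special}: the vertex $\infty$, all junctions and their neighbors, and one vertex on the cell of each site of $F\cup(B\cap X)$. They are found in $O(\log N)$ time each. A block is \emph{dirty} if a special vertex belongs to it, and \emph{clean} otherwise. There are $O(1+|F|+|X|)$ dirty blocks.

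\begin{definition}
Let $\pi$ be a clean block. An edge of $V(B\cup F)$ is \emph{inner} to $\pi$ if it is the remaining part of a base edge with both endpoints in $\pi$, or a shortcut whose path lies in $\pi$. The \emph{fragments} of $\pi$ are the connected components of the graph formed by the vertices belonging to $\pi$ and the inner edges. The \emph{fast sites of a fragment} are those of its rim vertices.
\end{definition}

We name the sides of a vertex as in a template: side $b$ of a rim vertex is the edge between the base site $b$ and the fast site. In a clean block this edge is a shortcut, because neighbors of junctions are special. A \emph{port} of a fragment is a side whose edge is not inner. Every fragment has a port, since $V(B\cup F)$ is connected and $\infty$ is special.

A \emph{run} of a fragment is a connected component of its rim vertices under inner shortcuts. It follows the boundary of a single fast cell. That boundary contains a special vertex, so every run is a path with a port at each end.

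The edge of a port is either part of a border edge of $\pi$, or a shortcut whose path contains such an edge. A base edge lies on the paths of at most two shortcuts, one for each adjacent cell. Hence a clean block has $O(\sqrt m)$ ports, and there are $O(N/\rho)$ ports in total.

\subsection{Fragments and templates}

Fix a clean block $\pi$. For a set $\Phi\subseteq F$ of at most two sites, let $T_\Phi$ be the template for their traces on $\pi$, using the empty trace when $|\Phi|<2$.

\begin{lemma}\label{lem:match}
\emph{(a)} A run whose fast site is in $\Phi$ is a run of $T_\Phi$, with the same ports at its ends. \emph{(b)} A fragment whose fast sites are all in $\Phi$ is a component of $T_\Phi$, with the same links and ports.
\end{lemma}

\begin{proof}
Every masked vertex or edge is covered. So every uncovered vertex of $\pi$ is a node. A rim vertex $(v,e)$ with fast site $f\in\Phi$ is also a node, because $f$ conflicts with $v$ and $e$ is uncovered.

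Consider side $b$ of this rim vertex, a shortcut leading to some $(v',e')$. All vertices of its path conflict with $f$, so every edge of the path that touches $\pi$ is masked. The edge $e'$ is uncovered and hence not masked. The walk in Definition~\ref{def:template} therefore follows the path. It gives a link to $(v',e')$ if the path lies in $\pi$, and a port otherwise. This proves (a).

For (b) it remains to check the sides along base edges. In both graphs such a side is linked exactly when the edge has both endpoints in $\pi$. The vertex at the far end is then in the same fragment, so it is also the node at that end.
\end{proof}

Conversely, a guess for $\Phi$ can be checked by looking at ports only. Call a component of $T_\Phi$ \emph{certified} if each of its ports is also a port of some fragment (with the same name and side), at a vertex that has no fast site outside $\Phi$.

\begin{lemma}\label{lem:cert}
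Let $x$ be a vertex of a fragment $K$ that is also a node of $T_\Phi$, and let $K'$ be the component of $T_\Phi$ containing $x$. Then $K'$ is certified if and only if all fast sites of $K$ are in $\Phi$. In that case $K'=K$.
\end{lemma}

\begin{proof}
If all fast sites of $K$ are in $\Phi$, the claim follows from Lemma~\ref{lem:match}(b). So suppose that $K$ has a fast site $f\notin\Phi$.

Map each uncovered base vertex of $K$ to itself, and each rim vertex $(v,e)$ of $K$ to the node at the $v$-end of $e$. This node exists because $e$ is not masked. When we follow the boundary of a base cell within $\pi$, each node that we meet at an end of an unmasked edge is equal or linked to the previous one. Every inner edge corresponds to such a walk. Hence all of $K$ is mapped into $K'$.

Take a run of $f$ in $K$, and let it end in a port at side $b$ of $(v,e)$. The path of this shortcut leaves $\pi$. Follow the path from $v$ until it leaves $\pi$, and let $z$ be the last node met, starting with the image of $(v,e)$. Then $z$ is in $K'$ and has a port in the direction of the walk. There are three possibilities: $z$ is a vertex of the path, or $z=(u,e'')$ for an edge $e''$ of the path, or $z=(v,e)$. In the first two cases $z$ is not a vertex of $V(B\cup F)$, since the path is covered. In the third case its fast site is $f$. So $K'$ is not certified.
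\end{proof}

\subsection{Finding the ports}\label{sec:ports}

One edge query per border edge finds the ports that lie on border edges.

To find the other ports, we walk around every fast cell, starting at its special vertex. Outside clean blocks we advance one vertex at a time by edge queries. When the walk around $f$ enters a clean block, it is at one end of a run. We locate the trace of $f$ and jump to the other end using $T_{\{f\}}$, which is correct by Lemma~\ref{lem:match}(a). This gives the ends and the fast site of every run. It costs $O(\log N)$ time per port, per junction, and per vertex belonging to a dirty block.

Each port lies between two cells. Following the boundary of either cell along inner edges leads to a port of the same fragment, and we call these two ports \emph{consecutive}. Along a fast cell, they are the two ends of a run, which we already know.

Along a base cell $b$, consider a maximal path within $\pi$ on the boundary of $b$ in $V(B)$, delimited by border edges. Consider the vertices of $V(B\cup F)$ that have site $b$ and whose names use a vertex of this path. If there are any, they are joined in order by inner edges, with a port at each end. So consecutive ports along base cells are found by sorting the ports by these paths, which are fixed throughout the epoch.

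Consecutive ports form \emph{cycles}. Draw each port of a fragment $K$ as a short stub. Since $K$ is connected, each of its faces has one boundary walk, and a cycle consists of all ports in one face of $K$. The \emph{sites of a cycle} are the fast sites of the runs that join its consecutive ports. Every fast site of $K$ is a site of exactly one cycle of $K$, namely that of the face containing its cell.

At this point we know all cycles and their sites. We do not yet know which cycles belong to the same fragment.

\subsection{Selecting templates}\label{sec:select}

Call a fragment \emph{bad} if it has at least three fast sites, or two fast sites on different cycles.

\begin{lemma}\label{lem:bad}
There are at most $5|F|$ bad fragments in total.
\end{lemma}

\begin{proof}
Contract each fragment to a point, place a point in each fast cell, and join each fragment to its fast sites. The result is a simple planar bipartite graph. If $k$ fragments have degree at least three, then $3k\le 2(k+|F|)$, so $k\le2|F|$.

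The pairs $\{f,g\}$ that form the neighborhood of a fragment of degree two are the edges of a planar graph on $F$. So there are at most $3|F|$ such pairs. Suppose two fragments $K$ and $K''$ have the same pair. The union of $K''$ with the open cells of $f$ and $g$ is connected and disjoint from $K$, so it lies in one face of $K$. Thus $K$ is not bad. Each pair therefore accounts for at most one bad fragment.
\end{proof}

We process each clean block as follows.
\begin{enumerate}
\item If some cycle has three or more sites, \emph{abandon} the block.
\item While there is an unmarked cycle whose set $\Phi$ of sites is nonempty, take a vertex $x$ at the end of one of its runs. By Lemma~\ref{lem:match}(a), $x$ is a node of $T_\Phi$. Test whether its component is certified. If not, abandon the block. If so, \emph{select} this component and mark the cycles of all its ports.
\item For each remaining unmarked cycle, select the component of $T_\emptyset$ containing one of its vertices, and mark the cycles of all ports of that component.
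\end{enumerate}
Abandoning a block cancels its selections.

\begin{lemma}\label{lem:select}
At most $5|F|$ blocks are abandoned. In every other clean block, the selected components are exactly the fragments. The procedure takes $\Ot(N/\rho+|F|m)$ time.
\end{lemma}

\begin{proof}
If a block has no bad fragment, then each nonempty set $\Phi$ consists of all fast sites of the corresponding fragment. By Lemma~\ref{lem:cert} every test succeeds. So only blocks with a bad fragment are abandoned.

Consider a block that is not abandoned. By Lemma~\ref{lem:cert}, step~2 selects only fragments, and it selects every fragment that has a fast site. The remaining fragments have none, so step~3 selects them by Lemma~\ref{lem:match}(b). A successful selection costs $O(\log N)$ time per port of the selected fragment. A failed test costs $\Ot(m)$ time and happens at most once per abandoned block.
\end{proof}

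\section{Implementing the changes}\label{sec:impl}

\subsection{Linking the parts}\label{sec:link}

For each run of a selected component, we write its fast site into its slot. Different fragments have disjoint sets of names, so no record or slot is needed twice, even if several fragments come from one template.

We create \emph{fresh} records for the junctions and for all vertices belonging to dirty or abandoned blocks. The latter are found by edge queries on the $O(m)$ base edges touching each such block. In particular, all special vertices have fresh records.

Next we list the ports of the selected components and the sides of the fresh records. Each entry is keyed by the two sites of its edge. Every edge that is not already present inside a selected component occurs exactly twice. We sort the list and link equal keys. The records reachable from $\infty$ now form $V(B\cup F)$.

\subsection{Removing deleted sites}\label{sec:remove}

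Call a cell of $V(B\cup F)$ \emph{deleted} if its site is in $B\cap X$. Call the sites of $B\setminus(X\cup E)$ \emph{anchored}. They are exactly the sites of $B\cup F$ outside $R$. Since $S\supseteq S_0\setminus X$, Lemma~\ref{lem:base} shows that the cell of an anchored site in $V(S)$ lies within its base cell.

\begin{lemma}\label{lem:patch}
\emph{(a)} Every vertex of a deleted cell is a vertex of $V(R)$. \emph{(b)} The vertices of $V(S)$ that are not in $V(B\cup F)$ are exactly the vertices of $V(R\setminus X)$ that lie in deleted cells.
\end{lemma}

\begin{proof}
Suppose that in $V(B\cup F)$ an anchored site $a$ shares an edge with a deleted site $x$. A point just across this edge has $a$ as its nearest site in $S$, but is nearer to $x\in B$. This is impossible. Cells that touch share an edge, so no anchored cell touches a deleted cell. This proves (a).

Let $v$ be a vertex of $V(S)$ but not of $V(B\cup F)$. A deleted base site is strictly nearer to $v$ than the sites of $v$. So none of those sites is anchored, and $v$ is a vertex of $V(R\setminus X)$ lying in a deleted cell.

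Conversely, let $v$ be a vertex of $V(R\setminus X)$ in the cell of a deleted site $x$. If an anchored site $a$ were a nearest site of $S$ to $v$, then $v$ would be in the base cell of $a$, and the cells of $a$ and $x$ would touch at $v$. So the nearest sites of $S$ to $v$ are those of $R\setminus X$, and $v$ is a vertex of $V(S)$. It is not a vertex of $V(B\cup F)$, since by general position $x$ is strictly nearer to it than these three sites.
\end{proof}

We walk around each deleted cell, starting at its special vertex, and detach all its vertices. This leaves some sides of their neighbors open. By Lemma~\ref{lem:patch}(a), only $O(|R|)$ records are visited. We then compute $V(R\setminus X)$ and identify the new vertices by nearest neighbor queries in $B\cup F$, as in Lemma~\ref{lem:patch}(b). We give them fresh records, and link their sides and the open sides by sorting as before.

An edge of $V(S)$ that was already an edge of $V(B\cup F)$ has not been touched. Each end of any other edge is either a new vertex or an old vertex whose neighbor in that direction was detached. So the records reachable from $\infty$ now form $V(S)$. This step takes $\Ot(|R|)$ time.

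\section{Correctness and time complexity}\label{sec:time}

\begin{theorem}\label{thm:main}
For every $1\le\rho\le N^{1/13}$, the Voronoi diagram of at most $N$ sites can be explicitly maintained under insertions and deletions, deterministically, in $\Ot(N/\rho)$ worst-case time per update and $\Ot(N\rho^8)$ space. Given a site, a record on the boundary of its cell can be found in $\Ot(\rho)$ time.
\end{theorem}

\begin{proof}
Correctness was shown in Sections~\ref{sec:recog} and~\ref{sec:impl}. By~\eqref{eq:sizes}, steps 2--6 of Figure~\ref{fig:update} take
\[
\Ot\bigl(|R|+N/\rho+(1+|F|+|X|)\,m\bigr)=\Ot(N/\rho)
\]
time. We log their pointer changes, so step~1 of the next update can restore the templates and free the fresh records within the same bound.

The structure for the next epoch takes $\Ot(N\rho^8)$ time to build. Spread over $D$ updates, this is $\Ot(\rho^{12})$ per update, which is $\Ot(N/\rho)$ because $\rho^{13}\le N$. Old structures are freed at the same rate. The snapshot can be read gradually, because we give sites time stamps and retain them for two epochs after deletion. The new structure needs no catching up, since each update uses only the current sets $F$ and $X$. In the first two epochs the snapshot consists of the frame alone.

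Finally, we keep the reachable fresh records in a dictionary by site. If a site $s$ has no such record, its cell is the same in $V(S)$ and $V(B\cup F)$. We then compute the name of one of its vertices by Fact~\ref{f:dk}, and look this name up in the $O(\sqrt m)$ selected components of its block.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We now count only changes of pointers, including their initialization. All computation is free, and the records need not identify their sites.

\begin{theorem}\label{thm:lower}
Consider a data structure, possibly randomized, that explicitly maintains the Voronoi diagram of at most $N$ sites, starting with no sites and no links.
\begin{enumerate}
\item[\emph{(a)}] If it uses at most $M$ records, where $N\le M\le N^2$, then on some sequence of $O(N)$ updates its expected amortized cost is $\Omega\bigl(N/(\sqrt{M/N}+\log N)\bigr)$.
\item[\emph{(b)}] With any number of records, its expected amortized cost is $\Omega(N^{2/3})$.
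\item[\emph{(c)}] If only insertions are allowed, some insertion has expected cost $\Omega(N^{2/3})$.
\end{enumerate}
\end{theorem}

We place a chain of sites between two distant sites. The Voronoi graph along the chain will be a ladder, every stretch of which records the positions of both distant sites.

\paragraph{The sites.} Let $n=2^k$ be the largest power of two with $8n+6\le N$, and let $w\ge k$ be an integer chosen later. Let $\sigma_0,\dots,\sigma_{n-1}$ be a binary de Bruijn sequence, in which any $k$ consecutive bits determine their position. Put $\theta_j=1+(j\bmod w)/w$.

The chain consists of the points $p_i=(i,y_i/L)$ for $0\le i\le 8n$, where $L$ is large. We set $y_i=0$ for even $i$. The four odd indices of \emph{group} $j$, for $0\le j<n$, receive
\[
y_{8j+1}=-\theta_j,\qquad y_{8j+3}=\theta_j,\qquad y_{8j+5}=-2\sigma_j,\qquad y_{8j+7}=0 .
\]
The distant sites are $f=(0,L/\varphi)$ and $g=(0,-L/\psi)$, where $\varphi$ and $\psi$ are among the $w$ numbers $1+(a+\frac12)/w$ with $0\le a<w$. We take the frame to be much farther away still.

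\begin{lemma}\label{lem:ladder}
For large $L$, the chain points that are Delaunay neighbors of $f$ are the $p_i$ with $y_i>-\varphi$, and those of $g$ are the $p_i$ with $y_i<\psi$. Consecutive such neighbors form a Delaunay triangle with $f$, respectively $g$.
\end{lemma}

\begin{proof}
Write the circle through $f$ and two chain points as $x^2+y^2+\mu x-\lambda Ly+\nu=0$. As $L\to\infty$, the coefficients converge and $\lambda\to1/\varphi$. The left side is positive at $g$, and at $p_i$ it tends to $i^2+\mu i+\nu-y_i/\varphi$. So the circle is empty for large $L$ if the two points span an edge of the upper hull of the points $(i,\,y_i-\varphi i^2)$, with all other points strictly below its line.

We claim that every even index $c$ gives a vertex of this hull. Choose $s\in\{1,-1\}$ with $c+s\equiv3\pmod 4$. It suffices to show that
\[
y_i-\varphi(i-c)^2-s(i-c)<0\qquad\text{for all } i\ne c .
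\]
For $i=c+s$ this follows from $y_i\le2$ and $\varphi>1$. For $i=c-s$ it follows from $y_i\le0$. For $|i-c|=r\ge2$ it follows from $2+r\le r^2$.

An odd index $i$ lies strictly above the chord between its even neighbors if $y_i>-\varphi$, and strictly below it otherwise. This gives the claimed triangles for $f$, and the argument for $g$ is symmetric. If $p_i$ is omitted on one side, then all edges of the empty triangle $p_{i-1}p_ip_{i+1}$ are Delaunay edges. So this triangle is Delaunay too, and $p_i$ is not adjacent to the distant site on that side.
\end{proof}

These are finitely many strict conditions, so we may perturb all sites into general position.

\paragraph{The ladder.} For each odd $i$, the quadrilateral $f\,p_{i-1}\,g\,p_{i+1}$ contains four Delaunay triangles. We call the four dual vertices a \emph{gadget}. Consecutive gadgets are joined by an upper and a lower edge. There are three types of gadget.
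\begin{itemize}
\item If $p_i$ is adjacent to both $f$ and $g$, the gadget is a 4-cycle.
\item If $p_i$ is not adjacent to $f$, it consists of one upper vertex, joined to the apex of a triangle whose other two vertices carry the lower edges.
\item If $p_i$ is not adjacent to $g$, it is the mirror image of the previous type.
\end{itemize}

For $1\le j\le n-w-1$, \emph{window} $j$ is the subgraph formed by the gadgets of groups $j,\dots,j+w-1$ and all edges incident to them. Its \emph{word} is the sequence of its $4w$ gadget types. The word determines the triple $(j,\varphi,\psi)$. Indeed, the third gadgets of the groups spell out $w\ge k$ bits of $\sigma$. The first gadgets tell how many of the $w$ values of $\theta$ exceed $\varphi$, and the second gadgets do the same for $\psi$.

\begin{lemma}\label{lem:words}
In a graph of maximum degree three with $M$ non-isolated vertices, windows with at most $81M$ different words occur as subgraphs.
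\end{lemma}

\begin{proof}
In a copy of a window, each gadget vertex has all its three edges in the copy. Suppose we know the two edges entering a gadget from the left, and their endpoints $u,v$ in the gadget. Disregard these two edges. The gadget is a 4-cycle exactly when $u$ and $v$ are adjacent. Otherwise they have a unique common neighbor $z$, and exactly one of them lies on a triangle with $z$, which gives the type. In each case the two edges leaving the gadget to the right are determined.

So the word is determined by the edges entering the first gadget. There are $M$ choices for $u$, at most $9$ for the vertex $v$ within distance two, and at most $9$ for the two edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (a), let $w=\max\{k,\lceil18\sqrt{M/n}\rceil\}$. For large $N$ there are at least $3n/4$ windows. We insert the chain and then perform $n$ rounds. Each round chooses $\varphi$ and $\psi$ independently and uniformly, inserts $f$ and $g$, and deletes them again.

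Let $H$ be the graph on the records in which two records are adjacent if they point to each other at the start of a round. It has maximum degree three and is independent of the choices in that round. Each word occurs in the new diagram with probability at most $1/w^2$, and at only one position. By Lemma~\ref{lem:words}, the expected number of windows of the new diagram whose edges are all in $H$ is at most $81M/w^2\le n/4$.

So in expectation at least $n/2$ windows contain an edge that is not in $H$. An edge lies in at most $w+1$ windows, and a pointer change creates at most one edge. Hence the two insertions have expected cost at least $n/(2w+2)$. Summing over the rounds, and fixing a sequence that costs at least the average, proves (a).

This argument uses $M$ only as a bound on the expected number of non-isolated vertices of $H$, which is at most twice the number of pointer changes made so far. Suppose the expected amortized cost is at most $t$, where $1\le t\le N^{2/3}$. We may then take $M=O(Nt)$, which gives $t=\Omega\bigl(N/(\sqrt t+\log N)\bigr)$. Thus $t=\Omega(N^{2/3})$, proving (b). For (c), let $t$ bound the expected cost of each insertion, and stop after the two insertions of the first round.
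\end{proof}

\section{Discussion}

The data structure carries over to the lower envelope of arbitrary planes in general position. By duality this covers upper convex hulls in three dimensions, and it includes power diagrams and farthest-point Voronoi diagrams. The frame consists of three steep planes, and a plane conflicts with the vertices above it.

\begin{theorem}
For $1\le\rho\le N^{1/17}$, the graph of the lower envelope of at most $N$ planes can be explicitly maintained under insertions and deletions in $\Ot(N/\rho)$ worst-case time per update and $\Ot(N\rho^{12})$ space.
\end{theorem}

\begin{proof}
Two things change. First, traces now correspond to the cells of an arrangement of $O(m)$ planes in the dual space. There are $O(m^3)$ of them, and they can be located in $O(\log m)$ time after $O(m^3)$ preprocessing~\cite{Chazelle}. The templates take $\Ot(Nm^6)$ time to build, or $\Ot(\rho^{16})$ per update.

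Second, cells may be empty, and we are not given a point in each cell. Only nonempty cells need a special vertex. For deleted cells we test the vertices of $V(R)$ against $P(B)$, using Lemma~\ref{lem:patch}(a). A fast cell with a junction already has a special vertex. A nonempty fast cell $f$ without a junction is the same as in $V(B\cup\{f\})$. It contains the projection of the vertex of $P(B)$ farthest above the plane of $f$, and from this point Fact~\ref{f:dk} gives a vertex of the cell. So for each $f$ we compute this candidate, if it exists, and declare it special if it lies in $P(F)$. The other steps of an update use only that the diagram is a lower envelope of planes.
\end{proof}

The main question left open is the true exponent for Voronoi diagrams, which lies between $2/3$ and $12/13$. A related gap concerns space. For update time $N/\rho$ we use $\Ot(N\rho^8)$ records, while roughly $N\rho^2$ are necessary. Our templates reproduce every possible fragment exactly, and it may be possible to store fewer of them and correct a few vertices during the update. It would also be interesting to know whether the $\Omega(N^{2/3})$ bound is tight for the worst-case cost of insertions alone.

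\end{document}
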